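# Widths of the confinement-induced resonances in a quasi-one-dimensional trap of arbitrary transverse shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic widths of the $s$-wave confinement-induced resonances (CIRs) in a waveguide that may be anisotropic, anharmonic and species dependent. Within the zero-range two-channel model, all the widths have one sign and obey an exact sum rule, for wide and narrow Feshbach resonances alike. For a single species, a harmonic trap has one CIR, whereas every anharmonic trap has infinitely many for almost all collision energies and Feshbach parameters. The total width equals the summed distances between the resonances and the zero crossings of the coupling, where the interaction energy density is discontinuous.

## I. Introduction

Atoms in a tight waveguide form a quasi-one-dimensional (quasi-1D) gas whose interaction can be adjusted with a magnetic Feshbach resonance. Virtual transverse excitations make the effective 1D coupling diverge at a finite scattering length. This is the confinement-induced resonance (CIR) [1,2].

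In a harmonic trap the center of mass separates, and there is a single CIR. With the pseudopotential approach, its position has been found for any transverse anisotropy [3]. With two-channel models, its magnetic width has been calculated in isotropic traps [4,5]. Qin, Pan, Wang and Guo [6] obtained the zero-energy width in an anisotropic harmonic trap. They found numerically that it diverges at two frequency ratios for $^{133}$Cs, and they related it to a discontinuity of the interaction energy.

Real traps are anharmonic. With a Green's function method, Peano et al. [7] solved the scattering problem in an arbitrary waveguide for an energy-independent scattering length. They found several CIRs and noted that symmetry allows infinitely many, provided that certain overlaps do not vanish. With perturbative and numerical methods, anharmonic resonances have been located and used to explain experiments [8,9]. Narrow Feshbach resonances have been included in calculations of trapped spectra [10], and recently in numerical solutions for species-dependent harmonic guides [11]. To our knowledge, these works neither give a general law for the magnetic widths nor decide how many CIRs of an anharmonic guide have nonzero width.

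Here we address both questions without expanding in the anharmonicity. First, we derive the positions and widths of all CIRs and their sum rule. The formula of Ref. [6] is the one-term case, and it saturates a lower bound valid in every trap. Second, we prove that any anharmonicity generically divides the width among infinitely many CIRs. Third, we count the critical anisotropies of a harmonic trap exactly and solve an anharmonic example. Finally, we extend the thermodynamic signature of the width to arbitrary traps.

Section II treats the two-body problem, Sec. III the normal-state thermodynamics, and Sec. IV collects the conclusions.

## II. CIRs with arbitrary transverse confinement

### A. General formalism

Consider two atoms with masses $m_1,m_2$ and reduced mass $m_r$ that move freely along $z$. With $\hbar=1$ and $\vec\rho=(x,y)$, their transverse Hamiltonians are

$$
\hat h_i=-\frac{\nabla^2}{2m_i}+U_i(\vec\rho). \tag{1}
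$$

Throughout, the $U_i$ are smooth and grow at least like a positive power of $\rho$, and $|\nabla^2U_i|$ is bounded by a polynomial. No symmetry is assumed. We shift each $U_i$ so that its normalized ground state $\phi_i>0$ has zero energy. The function $\chi=\phi_1\phi_2$, with both factors at the same point, decays exponentially. The collision energy $E=k^2/(2m_r)$ lies below the smallest transverse gap $E_g$.

A pair at zero separation has the transverse Hamiltonian

$$
\hat H=-\frac{\nabla^2}{2(m_1+m_2)}+U_1+U_2 . \tag{2}
$$

Its internal energy is therefore $E-\hat H$. As in Refs. [11,12], the energy-dependent scattering length is evaluated at this operator:

$$
\hat a=a_{bg}\left[1+\frac{\Delta}{(E-\hat H)/\delta\mu-(B-B_0)}\right]. \tag{3}
$$

Here $a_{bg}$, $B_0$, $\Delta$ and $\delta\mu$ are the background scattering length, position, width and magnetic-moment difference of the free-space resonance. Equivalently,

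$$
\hat a^{-1}=\alpha+\frac{\gamma}{\nu+\hat H}, \tag{4}
$$

with $\alpha=1/a_{bg}$, $\gamma=\delta\mu\Delta/a_{bg}$ and $\nu=\delta\mu(B-B_0-\Delta)-E$. The interaction is imposed by the condition $\Psi\to f/r-\hat a^{-1}f$ at small separation $r$, where $f$ depends on the transverse center of mass.

We use the Green's function of Ref. [7]. Define the integral kernel

$$
\Gamma_t(\vec\rho,\vec\rho\,')=\frac{2\pi t}{m_r}\langle\vec\rho|e^{-t\hat h_1}|\vec\rho\,'\rangle\langle\vec\rho|e^{-t\hat h_2}|\vec\rho\,'\rangle \tag{5}
$$

and the operator

$$
\hat C(E)=\sqrt{\frac{m_r}{2\pi}}\int_0^\infty\frac{dt}{t^{3/2}}\left[1-e^{Et}\Big(\hat\Gamma_t-\frac{2\pi t}{m_r}|\chi\rangle\langle\chi|\Big)\right], \tag{6}
$$

which is $-4\pi\tilde\zeta_E$ in the notation of Ref. [7]. The even standing wave with source $f$ behaves as $f/r+\chi-\hat Cf$ at small $r$. At large $|z|$ its axial part is $\cos kz-(2\pi/k)\langle\chi|f\rangle\sin k|z|$. The boundary condition gives $f=-(\hat a^{-1}-\hat C)^{-1}\chi$. Hence the phase shift obeys $\tan\delta=-m_rg_{1D}/k$, with

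$$
g_{1D}=\frac{2\pi}{m_r}\,G,\qquad G=\Big\langle\chi\Big|\Big[\alpha+\frac{\gamma}{\nu+\hat H}-\hat C(E)\Big]^{-1}\Big|\chi\Big\rangle . \tag{7}
$$

Two properties of these operators are needed below.

*Short-time behavior.* The Feynman–Kac formula gives

$$
(\hat\Gamma_tf)(\vec\rho)=\mathbb E\Big[f(\vec R_t)\,e^{-\int_0^t d\tau\left[U_1\left(\vec R_\tau+\frac{m_r}{m_1}\vec b_\tau\right)+U_2\left(\vec R_\tau-\frac{m_r}{m_2}\vec b_\tau\right)\right]}\Big]. \tag{8}
$$

Here $\vec R_\tau$ is the Brownian path of the center of mass, starting at $\vec\rho$. The relative path $\vec b_\tau$ is an independent Brownian bridge from $0$ to $0$, with variance $\tau(t-\tau)/(m_rt)$ per component. Setting $\vec b=0$ gives $e^{-t\hat H}f$.

Let $f$ be a test function, meaning smooth with compact support. Paths that move farther than a fixed distance contribute $O(e^{-c/t})$ in $L^2$ norm, because the potentials are bounded below. The other contributing paths stay in a compact set, where we expand in $\vec b$.

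The linear term averages to zero, and its square is $O(t^3)$. The cubic remainder is $O(t^{5/2})$. The quadratic term follows from $\int_0^td\tau\,\tau(t-\tau)/(m_rt)=t^2/(6m_r)$. Thus, in $L^2$ norm,

$$
\begin{aligned}
\hat\Gamma_tf&=\Big[1-t\hat H+t^2\big(\tfrac12\hat H^2-W\big)\Big]f+O(t^{5/2}),\\
W&=\frac{m_r}{12}\nabla^2\Big(\frac{U_1}{m_1^2}+\frac{U_2}{m_2^2}\Big).
\end{aligned} \tag{9}
$$

*Spectrum of $\hat C$.* Expanding Eq. (5) in transverse modes writes $\hat\Gamma_t$ as a sum of nonnegative rank-one operators. It is compact, since one heat kernel is bounded and the other is square integrable. Equation (8) gives $\hat\Gamma_t\le e^{\lambda_0t}$ with $\lambda_0=-\min U_1-\min U_2$. For $\lambda>\lambda_0$ and $\kappa=\sqrt{2m_r\lambda}$, consider

$$
\hat K_\lambda=\hat C(-\lambda)-\frac{2\pi}{\kappa}|\chi\rangle\langle\chi|=\sqrt{\frac{m_r}{2\pi}}\int_0^\infty\frac{dt}{t^{3/2}}\big(1-e^{-\lambda t}\hat\Gamma_t\big). \tag{10}
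$$

The integrand is nonnegative, and by Eq. (9) the integral converges on test functions. Monotone convergence of quadratic forms [13] therefore defines a self-adjoint operator whose domain contains them.

Keeping only $t>t_0$ bounds $\hat K_\lambda$ below by $\sqrt{2m_r/(\pi t_0)}$ minus a compact operator. Since $t_0$ is arbitrary, the spectrum is discrete. The operator in parentheses in Eq. (6) has norm $O(te^{-E_gt})$ at large $t$, so $\hat C(E)-\hat K_\lambda$ is bounded and analytic for all $E<E_g$. Therefore $\hat C(E)$ is self-adjoint and bounded below, and it has a compact resolvent.

### B. Positions and widths

We exclude the isolated values of $a_{bg}$ for which $1/a_{bg}$ is an eigenvalue of $\hat C$ or the coupling $g_{bg}$ below vanishes. Introduce

$$
\hat w=(1-a_{bg}\hat C)^{-1},\qquad \hat B=B_0+(1-\hat w)\Delta+\frac{E-\hat H}{\delta\mu}. \tag{11}
$$

Since $\hat w$ is bounded, $\hat B$ is self-adjoint with discrete eigenvalues $B_j$ and spectral projectors $\hat\Pi_j$. With $\hat A=\alpha-\hat C$, the resolvent identity reads

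$$
\Big[\hat A+\frac{\gamma}{\nu+\hat H}\Big]^{-1}=\hat A^{-1}-\gamma\hat A^{-1}\big(\nu+\hat H+\gamma\hat A^{-1}\big)^{-1}\hat A^{-1}.
$$

Here $\hat A^{-1}=a_{bg}\hat w$ and $\nu+\hat H+\gamma\hat A^{-1}=\delta\mu(B-\hat B)$. Equation (7) becomes

$$
g_{1D}=g_{bg}\Big(1-\sum_j\frac{\Delta_j}{B-B_j}\Big), \tag{12}
$$

$$
g_{bg}=\frac{2\pi a_{bg}}{m_r}\langle\chi|\hat w|\chi\rangle,\qquad \Delta_j=\Delta\,\frac{\|\hat\Pi_j\hat w\chi\|^2}{\langle\chi|\hat w|\chi\rangle}. \tag{13}
$$

Each $B_j$ with $\Delta_j\neq0$ is a CIR of width $\Delta_j$, and from now on $j$ labels only these. All the widths have the same sign.

Completeness of the projectors and the identity $\partial(a_{bg}\hat w)/\partial a_{bg}=\hat w^2$ give the sum rule

$$
\boxed{\;\Delta_{1D}\equiv\sum_j\Delta_j=\Delta\,\frac{\langle\chi|\hat w^2|\chi\rangle}{\langle\chi|\hat w|\chi\rangle}=\Delta\,\frac{\partial\ln|g_{bg}|}{\partial\ln|a_{bg}|}\;} \tag{14}
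$$

It holds for every trap and every $0\le E<E_g$. The individual widths depend on the molecular motion and on $\delta\mu\Delta$. The ratio $\Delta_{1D}/\Delta$ depends only on the off-resonant scattering.

Let $g_0=2\pi a_{bg}\|\chi\|^2/m_r$ be the Born approximation to $g_{bg}$. The Cauchy–Schwarz inequality applied to Eq. (14) yields

$$
|\Delta_{1D}|\ge\Big|\frac{g_{bg}}{g_0}\,\Delta\Big|, \tag{15}
$$

with equality exactly when $\chi$ is an eigenfunction of $\hat C$.

As a check, take a harmonic trap with common frequencies $\omega_x=\eta\omega_y$, and set $d=(m_r\omega_y)^{-1/2}$. Then $\hat H\chi=-\frac12(\omega_x+\omega_y)\chi$. Mehler's formula gives $\hat\Gamma_t\chi=Q(\sqrt{2\omega_xt})\,Q(\sqrt{2\omega_yt})\chi$, where $Q(v)=v/\sqrt{1-e^{-v^2}}$. So there is exactly one CIR at every energy. At $E=0$ we have $\hat C\chi=C(\eta)\chi/d$, with

$$
C(\eta)=\frac1{\sqrt\pi}\int_0^\infty\frac{du}{u^{3/2}}\Big[1+\sqrt\eta\,u-Q(\sqrt{\eta u})\,Q(\sqrt u)\Big]. \tag{16}
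$$

Equation (14) then reduces to $\Delta_{1D}=\Delta/[1-C(\eta)a_{bg}/d]$. This is the result of Ref. [6], and it saturates Eq. (15).

### C. Number of resonances

The operator $\hat B$ always has infinitely many eigenvalues. The question is how many of them carry nonzero width. Fix the trap, and suppose that the triples $(E,\alpha,\gamma)$ with finitely many CIRs do not form a null set. Then, for some $N$, the triples with at most $N$ CIRs do not form a null set either. We show in three steps that $W$ must be constant.

*Continuation in the parameters.* Given $2N+2$ points $\nu_l$ and a function $F$, define the determinant

$$
\mathcal D[F]=\det\big(1,\ \nu_l,\ \dots,\ \nu_l^N,\ F(\nu_l),\ \nu_lF(\nu_l),\ \dots,\ \nu_l^NF(\nu_l)\big), \tag{17}
$$

where $l$ labels the rows. It vanishes exactly when $P_1+P_2F=0$ at these points for some polynomials of degree at most $N$, not both zero. This condition is preserved by affine changes of $\nu$ and by fractional linear transformations of $F$.

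Fix any real points $\nu_l>-\inf\hat H$. If there are at most $N$ CIRs, Eq. (12) shows that $\mathcal D[G]=0$ wherever it is defined. By Fubini's theorem, there is a set of $(E,\gamma)$ of positive measure for which $\mathcal D[G]$ vanishes on a set of $\alpha$ of positive measure. Since $\hat C$ has a compact resolvent, $\mathcal D[G]$ is meromorphic in $\alpha$. It therefore vanishes for all $\alpha$ at these $(E,\gamma)$.

For nonreal $\alpha$ the inverse in Eq. (7) always exists, and it is real analytic in $(E,\gamma)$. Hence $\mathcal D[G]=0$ for all $E<E_g$, all real $\gamma$ and all nonreal $\alpha$. We may now choose unphysical parameter values.

*Cancellation of the kinetic energy.* Take $E=-\lambda$ with $\lambda\to\infty$. Inserting Eq. (9) into Eq. (10) gives, on test functions,

$$
\hat K_\lambda f=\kappa\Big[1+\frac{\hat H}{2\lambda}-\frac{\hat H^2}{8\lambda^2}+\frac{W}{4\lambda^2}\Big]f+O(\kappa\lambda^{-5/2}). \tag{18}
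$$

The three parameters in Eq. (4) can be chosen to cancel the first three terms. In a fixed energy unit and for real $q$, set

$$
\alpha=\kappa\Big(3+\frac{i}{4\lambda^2}\Big),\qquad\gamma=-8\kappa\lambda,\qquad\nu=4\lambda+\frac{q}{2\lambda}. \tag{19}
$$

We use $3-8/(4+X)=1+X/2-X^2/8+O(X^3)$ with $X=\hat H/\lambda+q/(2\lambda^2)$. This gives

$$
\hat T_\lambda f\equiv\frac{4\lambda^2}{\kappa}\Big[\alpha+\frac{\gamma}{\nu+\hat H}-\hat K_\lambda\Big]f=(q+i-W)f+O(\lambda^{-1/2}). \tag{20}
$$

Because $\hat T_\lambda-i$ is self-adjoint, $\|\hat T_\lambda^{-1}\|\le1$. For any test function $u$, the quotient $f=u/(q+i-W)$ is also a test function, and

$$
\hat T_\lambda^{-1}u-f=\hat T_\lambda^{-1}(u-\hat T_\lambda f)\to0 .
$$

The uniform bound extends this limit to all $u\in L^2$, including $\chi$. Accounting for the rank-one term in Eq. (10), we obtain

$$
\frac{\kappa}{4\lambda^2}\,\frac{G}{1+2\pi G/\kappa}=\langle\chi|\hat T_\lambda^{-1}|\chi\rangle\;\longrightarrow\;F_\infty(q)=\int\frac{\chi^2\,d^2\rho}{q+i-W}. \tag{21}
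$$

*Consequence for the trap.* The left side of Eq. (21) is a fractional linear function of $G$, and $\nu$ is affine in $q$. Hence $\mathcal D[F_\infty]=0$ for every choice of real points $q_l$. The $2N+2$ functions in the determinant are then linearly dependent, so $F_\infty$ is rational.

Now $F_\infty$ is the Stieltjes transform, evaluated at $q+i$, of the distribution of $W$ under the weight $\chi^2$. By Stieltjes inversion, this distribution consists of finitely many point masses and a rational density. All its moments are finite, since $W$ is polynomially bounded and $\chi$ decays exponentially. A nonzero rational density has a power-law tail, so the density must vanish. Since $\chi>0$ and $W$ is continuous, $W$ takes finitely many values and is therefore constant.

Thus $U_1/m_1^2+U_2/m_2^2$ has a constant Laplacian and is bounded below. Subtracting a multiple of $\rho^2$ leaves a harmonic function bounded below by $-c(1+\rho^2)$. By the one-sided Liouville theorem, that function is a polynomial of degree at most two. We have proved the following.

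> **If $U_1/m_1^2+U_2/m_2^2$ is not a quadratic polynomial, there are infinitely many CIRs of nonzero width for almost every $(E,a_{bg},\Delta)$.** In particular, a single species ($m_i=m$, $U_i=U$) has exactly one CIR if $U$ is harmonic, and generically infinitely many otherwise.

Two further statements hold for a single species. Writing $\phi_i\propto e^{-S}$, we have

$$
U=\frac{|\nabla S|^2-\nabla^2S}{2m},\qquad
\chi^{-1}\hat H\chi=-\frac{\nabla^2}{4m}+\frac{\nabla S\cdot\nabla}{m}-\frac{\nabla^2S}{2m}, \tag{22}
$$

where the second relation is an operator identity. If $\chi$ is an eigenfunction of $\hat H$, then $\nabla^2S$ is constant. Since $S$ is bounded below, the same Liouville argument makes $S$, and hence $U$, quadratic.

First, at any fixed energy, including $E=0$, an anharmonic trap has at least two CIRs for almost every $(a_{bg},\Delta)$. Otherwise the continuation in $(\alpha,\gamma)$ alone would give $\mathcal D[G]\equiv0$ with $N=1$. For $\alpha=\gamma\to-\infty$ we have

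$$
\alpha G\to\|\chi\|^2-\langle\chi|(\nu+1+\hat H)^{-1}|\chi\rangle .
$$

This function would have one pole, making $\chi$ an eigenfunction of $\hat H$.

Second, in an anharmonic trap the bound (15) is strict except at isolated energies. Otherwise analyticity would give $\langle\chi|\hat C(E)f\rangle=0$ for all $E<E_g$ and all test functions $f\perp\chi$. Equation (18) would then give $\langle\chi|\hat Hf\rangle=0$, again making $\chi$ an eigenfunction of $\hat H$.

### D. Transverse anisotropy

*Harmonic trap.* The zero-energy width diverges when $C(\eta)=d/a_{bg}$. To count the solutions, set $p=v^2$ and differentiate $Q$:

$$
Q''(v)=\frac{v\,e^{-p}}{(1-e^{-p})^{5/2}}\Big[p(2+e^{-p})-3(1-e^{-p})\Big]. \tag{23}
$$

The bracket vanishes at $p=0$, and its derivative $2-(2+p)e^{-p}$ is positive for $p>0$. Hence $Q$ is strictly convex, and Eq. (16) shows that $C$ is strictly concave in $\sqrt\eta$.

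Since $Q(v)\ge\max(1,v)$, the integrand of Eq. (16) is at most $\min(u^{-1/2},u^{-3/2})$ for $\eta\le1$. As $\eta\to0$ it tends to $u^{-3/2}[1-Q(\sqrt u)]$, whose integral is $-\infty$. Fatou's lemma gives $C\to-\infty$. Rescaling $u$ gives $C(\eta)=\sqrt\eta\,C(1/\eta)$, so $C\to-\infty$ also as $\eta\to\infty$.

Therefore $C$ has a unique maximum $C_{\max}\ge C(1)\simeq1.46$, where $C(1)$ is Olshanii's constant [1]. The number of critical anisotropies is exactly:

- two if $a_{bg}<0$ or $a_{bg}>d/C_{\max}$;
- one if $a_{bg}=d/C_{\max}$;
- zero if $0<a_{bg}<d/C_{\max}$.

The two values found for $^{133}$Cs in Ref. [6] are thus the only ones. For negative $a_{bg}$ there is no threshold on $|a_{bg}|$.

*An anharmonic trap in closed form.* Take the sextic potential $U$ generated through Eq. (22) by

$$
S=\frac m2(\omega_xx^2+\omega_yy^2)+\frac{m^2\Omega^2}{4}\rho^4,\qquad\Omega>0. \tag{24}
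$$

Consider the narrow-resonance limit $a_{bg}\to0^-$ at fixed $\Delta$. Then $\hat w\to1$ strongly. Because $\hat H$ has a compact resolvent, $\hat B\to B_0+(E-\hat H)/\delta\mu$ in the norm-resolvent sense. The ratios $\Delta_j/\Delta$ become the spectral weights of $\hat H$ in the normalized state $\chi$.

Put $\bar\omega=(\omega_x+\omega_y)/2$ and $\hat L=\chi^{-1}(\hat H+\bar\omega)\chi$. For $\xi=x,y$, Eq. (22) gives

$$
\hat L\,1=-2m\Omega^2\rho^2,\qquad\hat L\,\xi^2=2\omega_\xi\xi^2-\frac1{2m}. \tag{25}
$$

The span of $1,x^2,y^2$ is invariant, as in quasi-exactly solvable oscillators [14]. Solve $(\zeta-\hat L)P=1$ in this span and average $P$ with the normalized weight $\chi^2$. The poles and residues in $\zeta$ give

$$
B_j=B_0+\frac{E+\bar\omega-\zeta_j}{\delta\mu},\qquad \zeta_j=\sum_\xi\frac{\Omega^2}{\zeta_j-2\omega_\xi}, \tag{26}
$$

$$
\frac{\Delta_j}{\Delta}=\frac{1-2m\Omega^2\sum_\xi\langle\xi^2\rangle/(\zeta_j-2\omega_\xi)}{1+\Omega^2\sum_\xi(\zeta_j-2\omega_\xi)^{-2}}. \tag{27}
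$$

These hold for any strength $\Omega$ of the anharmonicity. The functions $1,\hat L1,\hat L^21$ are independent exactly when $\omega_x\ne\omega_y$. In this limit the whole width therefore collects at two fields in the isotropic trap, and at three in the anisotropic one. This is a solvable instance of the splitting mechanism of Ref. [8].

## III. Thermodynamics in the normal state

### A. Zero crossings

Suppose $\Delta_{1D}>0$. The other sign follows by reversing the field axis. The function $F(B)=\sum_j\Delta_j/(B-B_j)$ decreases from $+\infty$ to $-\infty$ between neighboring poles. Above a highest pole it decreases to zero, and below a lowest pole it is negative. Each CIR is therefore followed by exactly one zero $Z_j$ of $g_{1D}$, and there are no other zeros.

We use Boole's identity [15], whose proof is short. Let $h>0$, and let $|\cdot|$ denote the total length of a set of fields. For a finite sum, clearing denominators in $F=h$ shows that the roots add up to $\sum_jB_j+\sum_j\Delta_j/h$. The same reasoning applies to $F=-h$, so

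$$
\big|\{F>h\}\big|=\big|\{F<-h\}\big|=\Delta_{1D}/h. \tag{28}
$$

For an infinite sum, write $F=F_n+R_n$, where $F_n$ contains $n$ poles. Fatou's lemma and the finite case give $|\{\pm R_n>\epsilon\}|\le\sum_{j>n}\Delta_j/\epsilon$. Up to this error, $|\{F>h\}|$ lies between $|\{F_n>h+\epsilon\}|$ and $|\{F_n>h-\epsilon\}|$, and likewise for $-F$. Letting $n\to\infty$ and then $\epsilon\to0$ proves Eq. (28) in general.

Taking $h=1$ gives

$$
\sum_j(Z_j-B_j)=\Delta_{1D}. \tag{29}
$$

An individual distance $Z_j-B_j$ generally differs from $\Delta_j$, as is known for overlapping Feshbach resonances [16]. The sums agree exactly.

Equation (28) also fixes the entire distribution of $g_{1D}$ over a field sweep. For any nonnegative function $\Phi$,

$$
\int dB\,\Phi\big(g_{1D}(B)\big)=\int dB\,\Phi\Big(g_{bg}\Big[1-\frac{\Delta_{1D}}{B}\Big]\Big). \tag{30}
$$

For a field-integrated observable that depends only on $g_{1D}$, the whole series of CIRs acts as one resonance with the width (14).

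### B. Second virial coefficient

We use the single-mode Beth–Uhlenbeck description of Refs. [5,6], with $\beta^{-1}=k_BT\ll E_c<E_g$. Up to a field-independent constant, the scattering branch has

$$
\begin{aligned}
\Delta b_2^{sc}&=\frac1\pi\int_0^{E_c}e^{-\beta E}\,\frac{\partial\delta}{\partial E}\,dE\\
&=\frac1\pi\Big[e^{-\beta E_c}\delta(E_c)-\delta(0^+)+\beta\int_0^{E_c}e^{-\beta E}\delta\,dE\Big].
\end{aligned} \tag{31}
$$

In this subsection only, we assume that no pole merges accidentally with a zero at the field considered. Precisely, either $g_{1D}$ or $1/g_{1D}$ is analytic in $(E,B)$ near each $E\in[0,E_c]$. Then $\delta$ can be chosen bounded and jointly continuous for $E>0$, and only $\delta(0^+)$ can jump.

If $g_{1D}\neq0$ at $E=0$, then near threshold $\delta=\pi/2+\arctan[k/(m_rg_{1D})]+n\pi$ with fixed $n$. There is no jump, even at a CIR. Near a zero-energy crossing $Z_j$, we have instead $\delta=-\arctan(m_rg_{1D}/k)+n\pi$. Therefore

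$$
\Delta b_2^{sc}=\tfrac12\,\mathrm{sgn}\,g_{1D}(E=0)+\text{a function continuous in }B. \tag{32}
$$

The jump does not depend on $T$. The dimensionless interaction energy density of Ref. [6] is $\epsilon_{int}=-\Delta b_2+\frac25T\,\partial_T\Delta b_2$. On the scattering branch it thus drops by exactly one at each $Z_j$, in passing from negative to positive coupling. By Eq. (29), the distances from these discontinuities to their CIRs add up to the total width.

In a harmonic trap the only discontinuity lies at $Z=B_0+\Delta+\bar\omega/\delta\mu$, which does not contain $C(\eta)$. The width must therefore be read from the distance to the resonance, since the discontinuity alone does not determine it.

### C. Comparison and scope

If $E-\hat H$ is dropped from Eq. (3), Eq. (7) becomes the result of Ref. [7]. In that special case the sum rule can also be obtained by expanding their formula at large detuning. The derivation above shows that it survives the molecular motion, which matters for narrow resonances and does not commute with $\hat C$.

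The two-body results are exact within the zero-range model of one isolated Feshbach resonance. Very highly excited members of the series lie outside the range where this model describes real atoms, and Eq. (14) shows that their widths are summable. The infinite count is proved for almost every parameter triple. At exactly zero energy we have proved only that a single species in an anharmonic trap generically has at least two CIRs. The sum rule has no such restriction.

## IV. Summary

We have obtained the widths of all CIRs in a waveguide of arbitrary transverse shape. They share one sign, and their sum is $\Delta\,\partial\ln|g_{bg}|/\partial\ln|a_{bg}|$. For a single species the harmonic trap is exceptional in two ways. It has one CIR where every other trap generically has infinitely many, and it minimizes the total width at a given $g_{bg}/g_0$. Its width diverges at no more than two anisotropies. In a general trap, the total width is the summed distance between the resonances and the zero crossings, which appear as discontinuities of the interaction energy density.
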